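\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{indentfirst}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
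\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Spr}{\underline{\mathrm{Spr}}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spe}{sp}

\title{\Large Geometric Satake equivalence and Springer correspondence for arbitrary ramification and residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Bando related the geometric Satake equivalence in mixed characteristic to the Springer correspondence, assuming that the ramification is sufficiently large and that the residue characteristic is good.
We remove both assumptions and allow integral and modular coefficients.
The functor linking the two theories is the pushforward along a finite map to the Lie algebra, followed by Verdier specialization.
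We also find the exact ramification index from which an equivariant finite map to the nilpotent cone exists, so that no specialization is needed.
It is $n$ in type $A_{n-1}$, $2$ in type $C$, and $3$ in all other types.
\end{abstract}

\section{Introduction}
The geometric Satake equivalence realizes representations of a Langlands dual group as perverse sheaves on an affine Grassmannian.
The Springer correspondence realizes representations of a Weyl group as perverse sheaves on a nilpotent cone.
For complex groups, Achar--Henderson \cite{AH} and Achar--Henderson--Riche \cite{AHR} linked the two by a finite map from an open part of the small Schubert varieties to the nilpotent cone.

The Satake equivalence is also available for \'etale sheaves, both in equal characteristic \cite{MV} and in mixed characteristic \cite{Zhu,Yu,FS}.
Bando \cite[Theorem 1.2]{B1} extended the link to these settings, with $\overline{\mathbb{Q}}_\ell$-coefficients, when the residue characteristic is good and the ramification is sufficiently large.
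The purpose of this paper is to treat every residue characteristic and every ramification index.

Let $k$ be an algebraically closed field of characteristic $p>0$.
Let $\cO$ be $k[[\varpi]]$ or a totally ramified finite extension of $W(k)$, with uniformizer $\varpi$ and normalized valuation $v$.
Let $G$ be a split reductive group.
For a cocharacter $\lambda$, put
\[
h(\lambda)=\max\bigl(\{1\}\cup\{\langle\alpha,\lambda\rangle\mid \alpha\text{ is a root of }G\}\bigr).
\]
Let $\Gr^{[N]}$ be the closed union of the Schubert cells $\Gr_\lambda$ with $h(\lambda)\leq N$.
We begin with the optimal form of the partial isomorphism in \cite[Theorem 1.1]{B1}.

\begin{thm}\label{thm:isom}
Let $\cO_1,\cO_2$ be two such rings, and let $\varphi\colon\cO_1/\varpi_1^N\to\cO_2/\varpi_2^N$ be an isomorphism of $W(k)$-algebras, where $N\geq1$.
There is a unique isomorphism
\[
\iota_\varphi\colon \Gr^{[N]}_{\cO_1}\cong\Gr^{[N]}_{\cO_2}
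\]
which is $L^NG$-equivariant via $\varphi$ and sends $\varpi_1^\lambda$ to $\varpi_2^\lambda$ whenever $h(\lambda)\leq N$.
In particular, $\Gr_{\leq\mu}$ is equivariantly isomorphic to its equal characteristic counterpart if $v(p)\geq h(\mu)$.
\end{thm}
Proposition \ref{prop:sharp} shows that this bound cannot be lowered.

We turn to the Springer correspondence.
Let $\Lambda$ be a finite extension of $\mathbb{Q}_\ell$ with $\ell\neq p$, its ring of integers, or its residue field.
Write $\bar G=G_k$, and let $\cN\subset\fg$ be the perfections of its nilpotent cone and Lie algebra.
Let $\Gr^\sm$ be the union of the Schubert cells of small coweights.
Four functors are involved.
\begin{enumerate}
\item[(1)] $\mathscr{S}^\sm_G$ is the Satake equivalence for sheaves on $\Gr^\sm$.
\item[(2)] $\mathbb{S}_G=\Hom(\Spr,-)$, where $\Spr$ is the Springer sheaf.
\item[(3)] $\Phi_{\check G}(V)$ is the zero weight space of $V$, twisted by the sign character of the Weyl group $W_G$.
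\item[(4)] $\Psi_G=\Sp\circ\,\pi_*\circ j^*$, for an open immersion $j\colon\cM\hookrightarrow\Gr^\sm$ and a finite map $\pi\colon\cM\to\fg$ to be constructed. Here $\Sp$ is Verdier specialization at $0\in\fg$ \cite{Ve}, which does not change conic sheaves.
\end{enumerate}
They fit into the square
\[
\xymatrix@C=45pt{
\Perv_{L^+G}(\Gr^\sm,\Lambda)\ar[r]^-{\mathscr{S}^\sm_G}\ar[d]_{\Psi_G}&\Rep(\check G,\Lambda)_\sm\ar[d]^{\Phi_{\check G}}\\
\Perv_{\bar G}(\cN,\Lambda)\ar[r]_-{\mathbb{S}_G}&\Rep(W_G,\Lambda).
}
\]
Let $C_G$ be the largest value of $h$ on small coweights.
It is $1$ for a torus. Otherwise it is the maximum of the following numbers over the simple factors of $G$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
A_{n-1}&C_n&B_n\ (n\geq3),\ D_n\ (n\geq4),\ E_6,\ E_7,\ E_8,\ F_4,\ G_2\\ \hline
n&2&3
\end{array}
\end{equation}

\begin{thm}\label{thm:main}
Let $\cO$, $p$, $G$ and $\Lambda$ be as above, with no further assumption.
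\begin{enumerate}
\item[(i)] There are a dense affine open subset $\cM\subset\Gr^\sm$ and a finite map $\pi\colon\cM\to\fg$ such that $\Psi_G$ is an exact functor to $\Perv_{\bar G}(\cN,\Lambda)$.
\item[(ii)] For this functor there is a canonical isomorphism
\[
\Phi_{\check G}\circ\mathscr{S}^\sm_G\cong\mathbb{S}_G\circ\Psi_G.
\]
\item[(iii)] If $v(p)\geq C_G$, then $\Psi_G\cong\pi_*\circ j^*$ for a pair $(\cM,\pi)$ which is equivariant under $\bar G\subset L^{C_G}G$ and satisfies $\pi(\cM)\subset\cN$. This is the pair of \cite{B1} whenever the latter is defined.
\item[(iv)] If $v(p)<C_G$, then no map with finite fibers from a dense open subset of $\Gr^\sm$ to $\fg$ is equivariant under a closed subgroup of $L^+G$ that maps onto $\bar G$.
\end{enumerate}
\end{thm}

Thus Bando's theorem holds in its original form, for every $p$, exactly when $v(p)\geq C_G$.
After inserting $\Sp$, it holds for every $\cO$, including $W(k)$.
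For semisimple $G$, the constant in \cite{B1} is at least the dimension of a faithful representation.
For example, it is at least $248$ in type $E_8$, where $C_G=3$.
Part (iv) concerns equivariant maps, which are what the definition in \cite{B1} requires.
We do not study non-equivariant maps to $\cN$.

To construct $\pi$, we degenerate $\Gr^\sm$ to equal characteristic.
The family we use was introduced by Bando \cite{B2}, who used it to compare the two Satake categories.
Nearby cycles on this family also appear in \cite{BC}, and another comparison is given in \cite{YZ}.
For good $p$, these comparisons allow one to transport the equal characteristic functor formally.
They do not provide a map defined on the Witt vector Grassmannian, or the threshold $C_G$.
For affine Grassmannians in families of close fields, see also \cite{BI}.

The assumption on $p$ enters \cite{B1} through the case-by-case proof, adapted from \cite{AH}, that the equal characteristic map is finite and lands in $\cN$.
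We replace it by a uniform argument with torus actions.
For (ii), we follow the idea of \cite{AHR} of checking one simple reflection at a time.
We do this by describing both eigenspaces of the reflection through cohomology with supports.

\section{Notations}
All schemes over $k$ are replaced by their perfections, which does not affect \'etale sheaves.
The words variety, finite, proper, projective and smooth refer to perfections of such objects or maps. Varieties may be reducible.
A proper bijective morphism of varieties is then an isomorphism \cite[Lemma 3.8]{BS}.

For a perfect $k$-algebra $R$, let $\cO_R$ be $R[[\varpi]]$ or $W(R)\otimes_{W(k)}\cO$, and let $[\,\cdot\,]$ be the Teichm\"uller lift.
We put $L^+G(R)=G(\cO_R)$, $L^NG(R)=G(\cO_R/\varpi^N)$, $LG(R)=G(\cO_R[1/\varpi])$ and $\Gr=LG/L^+G$.
Every reductive group over $\cO$ is split, so we take $G\supset B=TU$ to be defined over $\ZZ$.
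The Lie algebras over $k$ are $\fg\supset\fb=\ft\oplus\fu$, and $u_\alpha$ parametrizes the root subgroup $U_\alpha$.
The torus $\bar T=T_k$ is embedded in $L^+G$ by Teichm\"uller lifts.
We write $X=\Gr^\sm$ and $o=\varpi^0$.
A superscript $\flat$ denotes the corresponding object for the ring $k[[t]]$.

Let $E$ be a finite extension of $\mathbb{Q}_\ell$, so that $\Lambda$ is $E$, $\cO_E$ or the residue field of $\cO_E$.
The results for $\overline{\mathbb{Q}}_\ell$ follow by extension of scalars.
All sheaf functors are derived.
For a locally closed immersion $i\colon Z\hookrightarrow Y$, we put $H^*_Z(\cF)=H^*(Z,i^!\cF)$.

\section{Preliminaries on Schubert varieties and Satake categories}
\subsection{Schubert varieties}\label{ssc:Gr}
The Schubert variety $\Gr_{\leq\mu}$ is projective \cite{BS} and normal \cite[Lemma 2.8]{CX}.
Its open cell $\Gr_\mu$ is the quotient of $L^+G$ by the stabilizer of $\varpi^\mu$ and has dimension $\langle2\rho,\mu\rangle$ \cite[\S1.4]{Zhu}.
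The complement of this cell therefore has codimension at least $2$.
The stabilizer of $\varpi^\lambda$ in $G(\cO)$ is generated by
\begin{equation}\label{eq:stab}
T(\cO)\quad\text{and the groups}\quad u_\alpha(\varpi^{\max(0,\langle\alpha,\lambda\rangle)}\cO).
\end{equation}

On a Grassmannian of sublattices of a fixed lattice, the determinant of the quotient is an ample line bundle.
For $W(R)$-lattices this is \cite[Theorems 5.7 and 8.3]{BS}.
By functoriality, it is equivariant under the automorphisms of the fixed lattice.
The adjoint representation maps $\Gr_{\leq\mu}$ injectively to such a Grassmannian.
By pullback we get an $L^+G$-equivariant ample line bundle $\cL$ on $\Gr_{\leq\mu}$.
The weight of $\bar T$ on its fiber at $\varpi^\nu$ is
\begin{equation}\label{eq:weight}
\kappa(\nu)=\sum_\alpha\langle\alpha,\nu\rangle\alpha.
\end{equation}

The $\bar T$-fixed points of $\Gr$ are the $\varpi^\nu$.
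We write $S_\nu=X\cap LU\varpi^\nu$.
It is the attractor of $\varpi^\nu$ in $X$ for a regular dominant cocharacter.

\subsection{Small coweights}
A coweight $\lambda$ is \emph{small} if it lies in the coroot lattice and the convex hull of $W_G\lambda$ contains no element $2\alpha^\vee$.
The function $h$ is convex and $W_G$-invariant, and $h(2\alpha^\vee)\geq4$.
So every $\lambda$ in the coroot lattice with $h(\lambda)\leq3$ is small.
In particular, $n\alpha^\vee$ is small if and only if $|n|\leq1$.

\begin{lemm}
The constant $C_G$ is given by \eqref{eq:table}.
\end{lemm}
\begin{proof}
We may assume that the root system is irreducible.
In type $A_{n-1}$, a dominant $(a_1,\dots,a_n)$ with sum zero is small if and only if $a_1\leq1$ or $a_n\geq-1$ \cite[\S4.1]{AH}.
The maximum of $a_1-a_n$ is then $n$.

In the other types, the highest root $\theta$ is a multiple of a fundamental weight.
So the average of a dominant $\lambda$ in the coroot lattice over the stabilizer of $\theta$ is $\frac12\langle\theta,\lambda\rangle\theta^\vee$.
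The convex hull of $W_G\lambda$ also contains $0$. Hence $\lambda$ is small if and only if $\langle\theta,\lambda\rangle\leq3$.
In type $C$ this pairing is even, and $\theta^\vee$ gives the value $2$.
The value $3$ is attained by $(2,1,1,0,\dots,0)$ in types $B$ and $D$.
In each exceptional type, the coroot lattice contains a fundamental coweight whose coefficient in $\theta$ is $3$.
\end{proof}

\subsection{Satake categories}\label{ssc:Sat}
For a simple root $\alpha$, let $P=LU_P\supset B$ be the parabolic subgroup whose Levi factor has roots $\pm\alpha$.
Choose a cocharacter $\eta$ of $T$ defining $P$.
The small locus $X_L=\Gr_{L,\leq\alpha^\vee}$ of $L$ is the connected component of $o$ in the fixed locus $X^\eta$.
Let $i\colon Y\hookrightarrow X$ be its attractor and $q\colon Y\to X_L$ the limit map.
Put $\fR=q_*i^!$.
If $S_L\subset X_L$ denotes the analogue of $S_0$, then $S_0=q^{-1}(S_L)$, and so
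\begin{equation}\label{eq:trans}
H^*_{S_0}(\cF)=H^*_{S_L}(\fR\cF).
\end{equation}

We use the following properties of the Satake equivalence, normalized as in \cite{AHR,B1}.
Let $\cF\in\Perv_{L^+G}(X,\Lambda)$ and $V=\mathscr{S}^\sm_G(\cF)$.
\begin{enumerate}
\item[(S1)] The group $H^*_{S_\nu}(\cF)$ is concentrated in degree $-\langle2\rho,\nu\rangle$, and is the weight space $V_\nu$. The equivalence is compatible with change of coefficients. See \cite{MV,Zhu,Yu,FS}.
\item[(S2)] Let $\Lambda=E$. The category is semisimple. The complex $\fR\cF$ is an $L^+L$-equivariant perverse sheaf, it corresponds to the $\check L$-module $V^{Z(\check L)}$, and \eqref{eq:trans} is the identification of zero weight spaces. See \cite[\S4]{AHR}, \cite[Proposition VI.9.6]{FS} and \cite[\S5.7]{B1}.
\item[(S3)] The sheaf $\cF$ is a quotient of a finite sum of the projective objects representing the weight functors on $X$. The corresponding representations are free over $\Lambda$. See \cite[\S\S9--10]{MV} and \cite[\S5]{Yu}.
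\end{enumerate}
On $X^\flat$, the projective objects in (S3) are by construction equivariant under loop rotation.
Equivariance under a connected group passes to quotients, so all objects of $\Perv_{L^+G^\flat}(X^\flat,\Lambda)$ have this property (cf.\ \cite[Proposition 2.2]{MV}).

\section{Comparison between affine Grassmannians}
\subsection{Partial isomorphism}
\begin{proof}[Proof of Theorem \ref{thm:isom}]
We have $\cO_R/\varpi^N=W(R)\otimes_{W(k)}\cO/\varpi^N$, so $\varphi$ identifies the two groups $L^NG$ and their subgroups $\bar T$.
Uniqueness is clear, since we must have $\iota_\varphi(g\varpi_1^\lambda)=\varphi(g)\varpi_2^\lambda$.

Let $\mu$ be dominant with $h(\mu)\leq N$.
By \eqref{eq:stab}, the $N$-th congruence subgroup fixes $\varpi_i^\mu$, and the two stabilizers in $L^NG$ correspond under $\varphi$.
This gives an equivariant isomorphism between the two cells $\Gr_\mu$.
An equivariant line bundle on the cell is determined by a character of the stabilizer, and hence by the restriction of that character to the maximal torus $\bar T$.
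By \eqref{eq:weight}, our isomorphism matches the two equivariant bundles $\cL|_{\Gr_\mu}$.

Since $\Gr_{\leq\mu}$ is normal and its boundary has codimension at least $2$, we have
\[
\Gr_{\leq\mu}=\Proj\bigoplus_{a\geq0}H^0(\Gr_{\leq\mu},\cL^a)=\Proj\bigoplus_{a\geq0}H^0(\Gr_\mu,\cL^a).
\]
So the isomorphism extends to an equivariant isomorphism of the pairs $(\Gr_{\leq\mu},\cL)$.
It sends $\varpi_1^\nu$ to a fixed point $\varpi_2^{\nu'}$ with $\kappa(\nu)=\kappa(\nu')$.
Now $\nu-\nu'$ lies in the coroot lattice, on which $\langle\kappa(x),x\rangle=\sum_\alpha\langle\alpha,x\rangle^2$ is positive definite.
Hence $\nu=\nu'$.

It follows that the isomorphisms for different $\mu$ agree on overlaps.
Each connected component of $\Gr^{[N]}$ is a finite union of Schubert varieties.
The union of the corresponding graphs is proper and bijective over both factors, so it is the graph of an isomorphism.
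\end{proof}

By the formula for $\iota_\varphi$ on points, it is compatible with composition in $\varphi$ and with homomorphisms of pairs $(G,T)$.
For the same reason, it agrees with the isomorphism of \cite{B1} when that is defined.

\subsection{Optimality of the bound}
\begin{prop}\label{prop:sharp}
Let $n\geq h(\lambda)$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $v(p)\geq h(\lambda)$.
\item[(b)] There is a closed subgroup $H\subset L^nG$ mapping onto $\bar G$ such that the identity component of $\ker(H\to\bar G)$ acts trivially on $\Gr_\lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Under (a), the ring $\cO/\varpi^{h(\lambda)}$ is a $k$-algebra, and we take the inverse image of $\bar G\subset L^{h(\lambda)}G$.

Assume (b).
A maximal torus of $H$ maps onto one of $\bar G$, so it is maximal in $L^nG$.
After conjugating $H$, we may assume $\bar T\subset H$.
Fix a root $\alpha$.
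Inside the centralizer of $(\ker\alpha)^\circ\subset\bar T$ in $L^nG$, the subgroup contracted to $1$ by $\alpha^\vee$ is $L^nU_\alpha$.
A surjection of linear algebraic groups is surjective on centralizers of tori and on such contracted subgroups \cite[Corollary 2.1.9]{CGP}.
Hence $H$ contains $u_\alpha(a)$ for some unit $a$.

Conjugating by $\bar T$ and taking $p$-th powers, we see that $H$ contains $u_\alpha(p[x]a)$ for all $x\in k$.
These elements form a connected subset of $\ker(H\to\bar G)$ containing $1$.
So $u_\alpha(pa)$ fixes $\varpi^\lambda$, which means that $v(p)\geq\langle\alpha,\lambda\rangle$.
\end{proof}
Condition (b) always holds in equal characteristic.
So for $v(p)<h(\lambda)$, no identification of $\Gr_\lambda$ with $\Gr_\lambda^\flat$ can respect the acting groups and their projections to $\bar G$.

\subsection{Degeneration for arbitrary ramification}\label{ssc:family}
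Let $\bA^1$ have coordinate $s$. For a perfect $k[s]$-algebra $R$, put
\[
A_R=\cO_R[[t]]/(\varpi-[s]t).
\]
This ring is $t$-adically complete, $t$ is a non-zero-divisor, and $A_R/t=R$.
Let $\mathbf{Gr}\to\bA^1$ be the \'etale sheafification of $R\mapsto G(A_R[1/t])/G(A_R)$.
This is the family of \cite[\S2]{B2}, restricted to a line.
Its fiber at $s=0$ is $\Gr^\flat$.
If $s$ is invertible, then $A_R=\cO_R$, so $\mathbf{Gr}|_{s\neq0}=\Gr\times\Gm$.

Let $z\in\Gm$ act by the substitution $t\mapsto[z]^{-1}t$.
On $\Gr\times\Gm$ this is $(x,s)\mapsto(x,z^{-1}s)$, and on $\Gr^\flat$ it is the loop rotation $t^{-1}\mapsto zt^{-1}$.
Put
\[
\bX=(X\times\Gm)\cup X^\flat,\qquad \bS_\nu=(S_\nu\times\Gm)\cup S_\nu^\flat.
\]
Projectivity in the next lemma is \cite[Theorem 3.26]{B2} when $\cO$ comes from a $p$-adic field.
We give a proof which covers our rings and provides the linearization.

\begin{lemm}\label{lem:family}
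The subspace $\bX\subset\mathbf{Gr}$ is closed and projective over $\bA^1$, and carries a $\bar T\times\Gm$-equivariant ample line bundle.
Each $\bigcup_{\nu'\leq\nu}\bS_{\nu'}$ is closed in $\bX$.
\end{lemm}
\begin{proof}
We first show that bounded parts of $\mathbf{Gr}$ are projective and carry such a line bundle.
In equal characteristic $A_R=R[[t]]$ and this is clear, so assume mixed characteristic.
By Teichm\"uller expansion in $t$, integrality of an element of $A_R[1/t]$ is a closed condition.
An embedding $G\subset\GL_d$ has affine quotient, so it induces a closed immersion of Grassmannians, as in \cite[Proposition 1.20]{Zhu}.
It is therefore enough to consider lattices $t^mA_R^d\subset\cE\subset A_R^d$.

Put $D=(\cO_R[t]/t^m)^d$, a finite free $W(R)$-module.
Submodules $\cE$ between $t^mA_R^d$ and $A_R^d$ correspond to $\cO_R[t]$-submodules $\cE'$ between $(\varpi-[s]t)D$ and $D$, with the same quotient $Q$.
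We claim that $\cE$ is finite projective over $A_R$ if and only if $\cE'$ is finite projective over $W(R)$.
These conditions say that $Q$ is pseudo-coherent of Tor-dimension at most $1$ over the respective rings.

The ring $A_R/t^m$ is an iterated extension of copies of $R$, so it is pseudo-coherent over both rings.
Thus pseudo-coherence of $Q$ over either ring is equivalent to pseudo-coherence over $A_R/t^m$ \cite[Tag 064Z]{St}.
Given this, Tor-dimension can be tested at the residue fields $k'$ of the maximal ideals of $R$.
Since $W(k')$ and $A_{k'}$ are discrete valuation rings and $Q$ is torsion, the two conditions say that the source, respectively the target, of
\[
Q\otimes^{\mathbf L}_{W(R)}W(k')\to Q\otimes^{\mathbf L}_{A_R}A_{k'}
\]
is concentrated in degree $0$ for all $k'$.
This map is an isomorphism: by d\'evissage we may assume $tQ=0$, and then both sides are $Q\otimes_R^{\mathbf L}k'$.
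The claim follows.

Our space of lattices is thus cut out by closed conditions in the product of $\bA^1$ and the Grassmannian of $W(R)$-lattices between $p^mD$ and $D$.
The group $\bar T\times\Gm$ acts $W(R)$-linearly on $D$, so the determinant bundle is equivariant and ample.

Finally, the union of the neutral components of the fibers is closed, being the image of the family for the simply connected cover of the derived group.
Within it, the condition of lying in a given Schubert variety is a bound on the poles of $g$ in the Weyl modules.
The condition of lying in $\bigcup_{\nu'\leq\nu}\bS_{\nu'}$ is the integrality of $t^{\langle\chi,\nu\rangle}g^{-1}v_\chi$ for their highest weight vectors $v_\chi$.
Both conditions are closed.
\end{proof}

By the lemma, $\bX$ embeds $\bar T$-equivariantly in a projective space over $\bA^1$.
Hence the attractor $Y$, the map $q$ and the functor $\fR$ of \S\ref{ssc:Sat} extend to the family.

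Base change $\bX$ to the integral closure of the henselization of $\bA^1$ at $0$ in a fixed algebraic closure of its fraction field.
Let $J$ and $I$ be the inclusions of the generic and special fibers.
For a sheaf $\cF$ on $X$, we also write $\cF$ for its pullback to the generic fiber.
Consider the nearby cycles and the adjunction map
\[
\spe\cF=I^*J_*\cF,\qquad \epsilon\colon J_*\cF\to I_*\spe\cF.
\]
Let $\mathbf{Z}\subset\bX$ be locally closed and of the form $(Z\times\Gm)\cup Z^\flat$.
Applying $H^*_{\mathbf Z}$ to $\epsilon$ gives a map
\[
\vartheta_Z\colon H^*_Z(\cF)\to H^*_{Z^\flat}(\spe\cF).
\]
These maps commute with the long exact sequences of cohomology with supports.

\begin{prop}\label{prop:sp}
The functor $\spe$ is an exact functor from $\Perv_{L^+G}(X,\Lambda)$ to $\Perv_{L^+G^\flat}(X^\flat,\Lambda)$.
On these categories, every $\vartheta_{S_\nu}$ is an isomorphism.
\end{prop}
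\begin{proof}
Nearby cycles are perverse exact \cite[\S4]{Il} and commute with smooth pullback.
For large $n$, the smooth group scheme $R\mapsto G(A_R/t^n)$, which has connected fibers, acts on $\bX$.
Pulling back along the action and the projection shows that $\spe\cF$ is equivariant.

Let $Z_m$ be the union of the $S_\nu$ with $\langle2\rho,\nu\rangle\leq m$.
By Lemma \ref{lem:family}, these form closed subsets in the family.
All the integers $\langle2\rho,\nu\rangle$ that occur are even.
So (S1) shows that both maps in
\[
H^{-m}(X,\cF)\longleftarrow H^{-m}_{Z_m}(\cF)\longrightarrow\bigoplus_{\langle2\rho,\nu\rangle=m}H^{-m}_{S_\nu}(\cF)
\]
are isomorphisms. The same holds for $\spe\cF$.
The map $\vartheta_X$ is an isomorphism by proper base change, hence so is each $\vartheta_{S_\nu}$.
\end{proof}

\begin{prop}\label{prop:constant}
Suppose $v(p)\geq C_G$, and let $\iota\colon X^\flat\to X$ be the isomorphism attached to $t\mapsto\varpi$ by Theorem \ref{thm:isom}.
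Then $\spe\cong\iota^*$ on $\Perv_{L^+G}(X,\Lambda)$.
\end{prop}
\begin{proof}
Put $N=C_G$. Since $p\in t^NA_R$, we have $A_R/t^N=R[t]/t^N$.
So $L^NG^\flat$ acts on $\bX$, and Theorem \ref{thm:isom} gives an isomorphism $\iota_c\colon X^\flat\to\bX|_{s=c}$ for each $c\in k$.
We claim that these form an isomorphism $X^\flat\times\bA^1\to\bX$.

On $\Gr^\flat_\mu\times\bA^1$ they form a morphism, induced by the orbit map of the section $t^\mu$.
Let $\mathbf L$ be a very ample bundle on $\bX$.
As $\Gr_\mu^\flat$ is smooth, the pullback of $\mathbf L$ is constant along $\bA^1$.
It therefore extends to the line bundle $\mathbf L'$ on $\Gr^\flat_{\leq\mu}\times\bA^1$ pulled back from $\mathbf L|_{s=0}$.
By normality and the codimension bound, the pulled back sections of $\mathbf L$ extend to sections of $\mathbf L'$.
For the same reason, on the fiber at $c$ this bundle and these sections are the pullbacks under $\iota_c$.
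So the sections generate $\mathbf L'$, and the $\iota_c$ form a morphism on $\Gr^\flat_{\leq\mu}\times\bA^1$.
Taking the union of the graphs over all small $\mu$ proves the claim.

For $c\neq0$, uniqueness shows that $\iota_c$ is loop rotation by $c$ followed by $\iota$.
Since $\iota^*\cF$ is rotation equivariant, the sheaf $\cF\boxtimes\Lambda$ on $X\times\Gm$ becomes $\iota^*\cF\boxtimes\Lambda$ on $X^\flat\times\Gm$.
Its nearby cycles are $\iota^*\cF$.
\end{proof}

\section{Small representations and Springer correspondence}
\subsection{Springer functor in arbitrary characteristic}\label{ssc:Spr}
Put $r=\dim\bar G/\bar B$. Let $\mu_\cN\colon\wt\cN=\bar G\times^{\bar B}\fu\to\cN$ be the Springer map, and put
\[
\Spr=(\mu_\cN)_*\Lambda[2r](r).
\]
The map from $\cN$ to the nilpotent cone of the adjoint group is proper and surjective, since $\wt\cN$ is the same for both groups.
It is injective by the Jordan decomposition, so it is an isomorphism of perfect schemes.
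To define the $W_G$-action on $\Spr$ we may thus assume that $G$ is adjoint, as is done in \cite{Xue}.

Then every root has nonzero differential, so $\fg$ contains regular semisimple elements.
Over their locus, $\wt\fg=\bar G\times^{\bar B}\fb\to\fg$ is a $W_G$-torsor.
This map is small: by the Bruhat decomposition, $\wt\fg\times_\fg\wt\fg$ is a union of $|W_G|$ irreducible pieces of dimension $\dim\fg$, each meeting the regular semisimple locus.
So $W_G$ acts on the direct image of the constant sheaf, and on $\Spr$ by restriction.
This is the convention of \cite{AHR,B1}, and it defines $\mathbb{S}_G$.

The fiber $\fu\subset\wt\cN$ over the base point of $\bar G/\bar B$ has codimension $r$.
Its Gysin map pushes forward to a morphism $c\colon\Lambda_\fu\to\Spr$.
For $\cG\in\Perv_{\bar G}(\cN,\Lambda)$, composition with $c$ gives
\[
\gamma\colon\Hom(\Spr,\cG)\to\Hom(\Lambda_\fu,\cG)=H^0_\fu(\cG).
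\]

\begin{lemm}\label{lem:gamma}
If $H^*_\fu(\cG)$ is concentrated in degree $0$, then $\gamma$ is an isomorphism.
\end{lemm}
\begin{proof}
Let $K$ be the direct image of $\mu_\cN^!\cG[-2r](-r)$ on $\bar G/\bar B$, so that $\Hom(\Spr,\cG)=H^0(\bar G/\bar B,K)$.
By equivariance, $K$ has constant cohomology sheaves.
If $e$ is the inclusion of the base point, purity and base change give
\[
H^*(e^*K)\cong H^*(e^!K[2r](r))=H^*_\fu(\cG).
\]
So $K$ is a constant sheaf in degree $0$, and $\gamma$ is the restriction of its global sections to a stalk.
\end{proof}

Now fix a simple root $\alpha$, with reflection $s_\alpha$ and parabolic subgroup $P$.
Put $\cN_\fp=\cN\cap\fp$.
The inclusions $\fu_P\subset\fu\subset\cN_\fp$ give maps
\begin{equation}\label{eq:three}
H^0_{\fu_P}(\cG)\to H^0_\fu(\cG)\to H^0_{\cN_\fp}(\cG).
\end{equation}

\begin{lemm}\label{lem:eigen}
Let $\Lambda=E$. The map $\gamma$ sends the $(-1)$-eigenspace of $s_\alpha$ into the image of the first map in \eqref{eq:three}, and the $(+1)$-eigenspace into the kernel of the second.
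\end{lemm}
\begin{proof}
We may assume $G$ is adjoint.
By the argument above, the map from $\wt\fg$ to the smooth variety $\bar G\times^{\bar P}\fp$ is small and generically an $\langle s_\alpha\rangle$-torsor.
So $s_\alpha$ already acts on the direct image of $E$ under this map, and the invariant part is the constant sheaf.

Restrict this to $\wt\cN_P=\bar G\times^{\bar P}\cN_\fp$.
The direct image of $E[2r](r)$ under $\wt\cN\to\wt\cN_P$ splits into eigensheaves $K_+\oplus K_-$, with $K_+=E[2r](r)$.
The summand $K_-$ is supported on $\bar G\times^{\bar P}\fu_P$, since the map is bijective elsewhere.
Pushing forward to $\cN$ gives the decomposition of $\Spr$ under $s_\alpha$.

View $\fu\subset\cN_\fp$ inside the fiber of $\wt\cN_P\to\bar G/\bar P$ over the base point.
Then $c$ is the direct image of a morphism $(c_+,c_-)\colon E_\fu\to K_+\oplus K_-$.
On the $(\pm1)$-eigenspace, $\gamma$ is composition with the direct image of $c_\pm$.
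By the support of $K_-$, the map $c_-$ factors through $E_\fu\to E_{\fu_P}$. This proves the first assertion.

The composite of $E_{\cN_\fp}\to E_\fu$ with $c_+$ lies in
\[
H^{2r}_{\cN_\fp}(\wt\cN_P,E(r))\cong H^2(\cN_\fp,E(1)).
\]
Here we used that $\wt\cN_P$ is a locally trivial fibration over a smooth base of dimension $r-1$.
This group vanishes because $\cN_\fp$ is a cone, which proves the second assertion.
\end{proof}

\subsection{Finite map in equal characteristic}
The coordinate ring of an affine variety with a $\Gm$-action is graded by $\ZZ[1/p]$, where $f$ has degree $a$ if $f(zx)=z^af(x)$.

\begin{lemm}\label{lem:graded}
Let $\cA$ be such a ring, and let $y_1,\dots,y_n\in\cA_1$.
If all homogeneous elements of positive degree vanish on the common zero locus of the $y_i$, then they are integral over $\cA_0[y_1,\dots,y_n]$.
\end{lemm}
\begin{proof}
Choose a finitely generated graded subalgebra $\cA'$ with perfection $\cA$, containing the $y_i$ and a given element.
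The algebra $\cA'_{\geq0}$ is finitely generated, and a high power of each generator of positive degree lies in $\sum y_i\cA'_{\geq0}$.
So $\cA'_{\geq0}/(y_1,\dots,y_n)$ is finite over $\cA'_0$, and the graded Nakayama lemma applies.
\end{proof}

The kernel of $\bar G(k[t^{-1}])\to\bar G(k)$, $t^{-1}\mapsto0$, is identified with an open subspace of $\Gr^\flat$ by $g\mapsto g\cdot o$ \cite[\S2.3]{Zhu2}.
Following \cite{AH}, let $j^\flat\colon\cM^\flat\hookrightarrow X^\flat$ be its intersection with $X^\flat$, and let $\pi^\flat\colon\cM^\flat\to\fg$ be reduction modulo $t^{-2}$.
The variety $\cM^\flat$ is affine, and loop rotation contracts it to $o$.
The map $\pi^\flat$ is $\bar G$-equivariant and has degree $1$ for loop rotation.
Since $\bar T(k[t^{-1}])=\bar T(k)$, the only $\bar T$-fixed point of $\cM^\flat$ is $o$.

\begin{prop}\label{prop:finite}
For every $p$, the map $\pi^\flat$ is finite, its fiber over $0$ is $\{o\}$, and its image lies in $\cN$.
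\end{prop}
\begin{proof}
Suppose that the fiber $Z$ over $0$ is larger than $\{o\}$.
Then $(Z\setminus\{o\})/\Gm$ is a nonempty projective variety, so it has a $\bar T$-fixed point.
Thus some $g\neq1$ in $Z$ satisfies $\bar T\cdot g\subset\Gm\cdot g$.
The torus $\bar T$ acts on this curve through a nontrivial character, so some regular cocharacter contracts $g$ to $1$.
Therefore $g=\prod_\beta u_\beta(f_\beta)$, where $\beta$ runs over a positive system and $f_\beta\in t^{-1}k[t^{-1}]$.

The coefficient of $t^{-n}$ in $f_\beta$ has weight $(\beta,n)$ under $\bar T\times\Gm$, and no two of these weights are proportional.
The orbit of $g$ is one-dimensional, so $g=u_\beta(at^{-n})$ for a single pair $(\beta,n)$ and some $a\neq0$.
From $\pi^\flat(g)=0$ we get $n\geq2$.
But $g\cdot o$ lies in the Schubert cell of $n\beta^\vee$, which is not small.
This contradiction shows that $Z=\{o\}$.
By Lemma \ref{lem:graded}, $\pi^\flat$ is finite.

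In particular, the image is closed and $\bar G$-stable.
Suppose it contains a non-nilpotent element.
Conjugating this element into $\fb$ and taking the limit under a regular dominant cocharacter, we find a nonzero element of $\ft$ in the image.
Its fiber is finite and $\bar T$-stable, so it consists of $\bar T$-fixed points.
This is impossible, since $\pi^\flat(o)=0$.
\end{proof}

Let $\alpha$, $P$ and $q$ be as in \S\ref{ssc:Sat}, and note that $\cM_L^\flat=\cM^\flat\cap X_L^\flat$.

\begin{lemm}\label{lem:preimage}
The inverse images of $\fu_P$, $\fu$ and $\cN_\fp$ under $\pi^\flat$ are $q^{-1}(o)$, $S_0^\flat$ and $q^{-1}(\cM_L^\flat)$, respectively.
\end{lemm}
\begin{proof}
Consider limits under a cocharacter of $\bar T$.
A point of $X^\flat$ whose limit lies in $\cM^\flat$ itself lies in $\cM^\flat$, since this subset is open and stable.
By finiteness, $x\in\cM^\flat$ has a limit in $\cM^\flat$ if and only if $\pi^\flat(x)$ has one in $\fg$.
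The first limit is $o$ if and only if the second is $0$.
Apply this to $\eta$ and to a regular dominant cocharacter.
\end{proof}

\subsection{Functor $\Psi_G$ for arbitrary ramification}
For a complex $\cG$ on $\fg$, its Verdier specialization $\Sp\cG$ is obtained by pulling back along $\fg\times\Gm\to\fg$, $(x,s)\mapsto sx$, and taking nearby cycles at $s=0$.

\begin{prop}\label{prop:lift}
There are a dense affine open subset $j\colon\cM\hookrightarrow X$ and a finite map $\pi\colon\cM\to\fg$ with $\pi^{-1}(0)=\{o\}$ such that
\begin{equation}\label{eq:Psi}
\Sp\circ\,\pi_*\circ j^*\cong\pi^\flat_*\circ j^{\flat*}\circ\spe.
\end{equation}
\end{prop}
\begin{proof}
We may assume $G\neq1$. Identify $\fg$ with $\bA^n$.
We will extend $(\cM^\flat,\pi^\flat)$ over the family $\bX$ in such a way that the map stays finite.

\emph{Step 1: the open subset.}
The set $X^\flat\setminus\cM^\flat$ is closed and $\Gm$-stable.
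By Lemma \ref{lem:family}, some homogeneous section of an equivariant ample bundle on $\bX$ vanishes on this set but not at $o^\flat$.
Its nonvanishing locus $\bM$ is affine and $\Gm$-stable.
The special fiber of $\bM$ is a stable neighborhood of $o^\flat$ in $\cM^\flat$, hence equals $\cM^\flat$.
Thus
\[
\bM=(\cM\times\Gm)\cup\cM^\flat
\]
for an affine open subset $\cM\subset X$, which we identify with the fiber $s=1$.
Since $\bM$ is open and stable, it contains the whole base point section $\mathbf o\cong\bA^1$.
Every irreducible component of $X$ contains $o$, so $\cM$ is dense.
By Proposition \ref{prop:finite},
\[
\dim\cM=\dim\cM^\flat\leq\dim\cN<n.
\]

Let $\cA$ be the coordinate ring of $\bM$. The element $s$ has degree $-1$.
Elements of negative degree vanish on $\cM^\flat$, and elements of degree $0$ are constant there.
Elements of positive degree vanish on $\mathbf o$.

\emph{Step 2: invariant functions.}
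An element of $\cA_0$ vanishing on $\cM$ vanishes on $\cM\times\Gm$, hence at $o^\flat$, hence everywhere.
So $\cA_0$ embeds in $k[\cM]$.
By Lemma \ref{lem:graded} for the opposite grading, $\cA_{\leq0}$ is integral over $\cA_0[s]$.
Every function on $\cM$ is the restriction of an element of $\cA_{\leq0}$, since a lift can be multiplied by a power of $s$.
Therefore $k[\cM]$ is integral over $\cA_0$.

Let $x=g\varpi^\lambda\in\cM$, with $g\in G(\cO)$ and $\lambda\neq0$.
The closure of $\{x\}\times\Gm$ in $\bX$ is the section $gt^\lambda$, which is disjoint from $\mathbf o$.
Invariant functions separate disjoint closed stable subsets of $\bM$.
So, given finitely many points of $\cM\setminus\{o\}$, some element of $\cA_0$ vanishes at $o$ and at none of them.

By Noether normalization, choose $a_1,\dots,a_{n-1}\in\cA_0$ vanishing at $o$ and defining a finite map on $\cM$.
Choose $a_n\in\cA_0$ vanishing at $o$ and at no other common zero of these functions.
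Then $a=(a_1,\dots,a_n)\colon\cM\to\bA^n$ is finite and $a^{-1}(0)=\{o\}$.

\emph{Step 3: the map.}
Lift the coordinates of $\pi^\flat$ to $f=(f_1,\dots,f_n)\in\cA_1^n$.
Each $a_i$ vanishes on $\cM^\flat$.
So for large $m$ we can write $a_i^m=sb_i$, with $b_i\in s\cA$ of degree $1$.
For $C\in\GL_n(k)$, put
\[
\Pi=f+Cb\colon\bM\to\fg,\qquad \pi=\Pi|_{\cM}=f|_\cM+C\cdot(a_i^m)_i.
\]
Then $\Pi$ has degree $1$ and restricts to $\pi^\flat$ on $\cM^\flat$.

The functions $f_i|_\cM$ are integral over $k[a_1,\dots,a_n]$.
So there is an integer $m_0$ such that $|f(x)|\leq\max(1,|a(x)|)^{m_0}$ for every point $x$ of $\cM$ over a valued field, the valuation being trivial on $k$.
Here $|\cdot|$ is the maximum norm.
Take $m>m_0$.
If $|a(x)|>1$, then $|\pi(x)|=|a(x)|^m>1$.
By the valuative criterion, the $a_i$ are integral over $k[\pi_1,\dots,\pi_n]$, so $\pi$ is finite.

For $x\neq o$ the vector $(a_i(x)^m)_i$ is nonzero, so the equation $\pi(x)=0$ imposes $n$ independent affine linear conditions on $C$.
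The pairs $(x,C)$ with $x\neq o$ and $\pi(x)=0$ thus form a variety of dimension at most $\dim\cM+n^2-n<n^2$.
We take $C$ general, so that $\pi^{-1}(0)=\{o\}$.

\emph{Step 4: finiteness in the family.}
The zero locus of $\Pi$ is now $\mathbf o$.
By Lemma \ref{lem:graded}, $\cA_{\geq0}$ is integral over $\cA_0[\Pi]$.
We saw that $\cA_{\leq0}$ is integral over $\cA_0[s]$.
Finally, $\cA_0\subset k[\cM]$ is integral over $k[s\Pi]$, because $\pi$ is finite.
Hence
\[
(\Pi,s)\colon\bM\to\fg\times\bA^1
\]
is finite.
Over $s\neq0$ it is the map $(x,s)\mapsto(s^{-1}\pi(x),s)$, which is the base change of $\pi$ along the scaling map $\fg\times\Gm\to\fg$.
Nearby cycles commute with finite pushforward and with open restriction, and \eqref{eq:Psi} follows.
\end{proof}

We define $\Psi_G$ to be the functor \eqref{eq:Psi}.
The right-hand side shows that it does not depend on the choices made in the proof.

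\begin{proof}[Proof of Theorem \ref{thm:main} (i), (iii) and (iv)]
Part (i) follows from Propositions \ref{prop:sp}, \ref{prop:finite} and \ref{prop:lift}.
For (iii), transport $(\cM^\flat,\pi^\flat)$ by $\iota$ and use Proposition \ref{prop:constant}.

For (iv), suppose that such a map is equivariant under a subgroup, and let $H$ be the image of that subgroup in $L^{C_G}G$.
The identity component of $\ker(H\to\bar G)$ preserves each fiber.
The fibers are finite, so it acts trivially on a dense subset of $X$, and hence on $X$.
Proposition \ref{prop:sharp} gives $v(p)\geq h(\lambda)$ for every small $\lambda$, contrary to the assumption.
\end{proof}

\subsection{Construction of the isomorphism}
Let $\cF\in\Perv_{L^+G}(X,\Lambda)$ and $V=\mathscr{S}^\sm_G(\cF)$.
Proposition \ref{prop:sp} and Lemma \ref{lem:preimage} give
\[
H^*_{S_0}(\cF)\xrightarrow[\sim]{\ \vartheta_{S_0}\ }H^*_{S_0^\flat}(\spe\cF)=H^*_\fu(\Psi_G\cF).
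\]
By (S1), these groups are concentrated in degree $0$.
So Lemma \ref{lem:gamma} yields a natural isomorphism of $\Lambda$-modules
\[
\beta_\cF=\gamma^{-1}\circ\vartheta_{S_0}\colon V_0\xrightarrow{\ \sim\ }\Hom(\Spr,\Psi_G\cF).
\]
It is compatible with change of coefficients.
To prove Theorem \ref{thm:main} (ii), it remains to show that
\begin{equation}\label{eq:goal}
\beta_\cF\circ s_\alpha=-s_\alpha\circ\beta_\cF\quad\text{for every simple root }\alpha.
\end{equation}

\subsection{Restriction to semisimple rank $1$}
In this subsection $\Lambda=E$, and a simple root $\alpha$ is fixed.
By (S2), $\fR\cF$ is a direct sum of copies of the skyscraper sheaf $\delta$ at $o$ and of $\IC=\IC(X_L)$.
Through \eqref{eq:trans}, its isotypic decomposition gives
\[
H^0_{S_0}(\cF)=w_\delta(\cF)\oplus w_{\IC}(\cF).
\]
We use the same notation on $X^\flat$.

\begin{lemm}\label{lem:rank1}\hfill
\begin{enumerate}
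\item[(a)] On $V_0=H^0_{S_0}(\cF)$, the reflection $s_\alpha$ acts by $+1$ on $w_\delta(\cF)$ and by $-1$ on $w_{\IC}(\cF)$.
\item[(b)] The map $\vartheta_{S_0}$ sends $w_\delta(\cF)$ to $w_\delta(\spe\cF)$ and $w_{\IC}(\cF)$ to $w_{\IC}(\spe\cF)$.
\item[(c)] For $\cG=\Psi_G\cF$, the image of the first map in \eqref{eq:three} is $w_\delta(\spe\cF)$, and the kernel of the second is $w_{\IC}(\spe\cF)$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) The sheaves $\delta$ and $\IC$ correspond to the trivial and the adjoint representation of $\check L/Z(\check L)=\mathrm{PGL}_2$.
The reflection acts on their zero weight spaces by $+1$ and $-1$. Now use (S2).

(b) Apply the functor $\fR$ of the family to $\epsilon$.
It commutes with $J_*$ and $I_*$, so we obtain a morphism
\[
\fR(\epsilon)\colon J_*\fR\cF\to I_*\fR\spe\cF
\]
on the family $\bX_L$ attached to $L$.
By \eqref{eq:trans} in the family, $\vartheta_{S_0}$ is obtained by applying $H^0_{\bS_L}$ to this morphism.
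Proposition \ref{prop:sp} for $L$ shows that $\spe$ preserves weight multiplicities, so $\spe\delta\cong\delta$ and $\spe\IC\cong\IC$.
By adjunction,
\[
\Hom(J_*\delta,I_*\IC)=\Hom(\delta,\IC)=0,
\]
and similarly $\Hom(J_*\IC,I_*\delta)=0$.
Hence $\fR(\epsilon)$ respects the isotypic decompositions.

(c) Put $K=\fR\spe\cF$. By Lemma \ref{lem:preimage}, the sequence \eqref{eq:three} is
\[
H^0_{\{o\}}(K)\to H^0_{S_L^\flat}(K)\to H^0(\cM_L^\flat,K).
\]
For a summand $\delta$, both maps are isomorphisms.
For a summand $\IC$, the first term is the degree $0$ costalk at $o$.
The last term is the degree $0$ stalk at $o$, because loop rotation contracts $\cM_L^\flat$ to $o$.
Both vanish by the support conditions for $\IC$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
First let $\Lambda=E$.
By Lemmas \ref{lem:eigen} and \ref{lem:rank1} (c), the bijection $\gamma$ identifies the $(-1)$-eigenspace of $s_\alpha$ with $w_\delta(\spe\cF)$, and the $(+1)$-eigenspace with $w_{\IC}(\spe\cF)$.
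Together with Lemma \ref{lem:rank1} (a) and (b), this gives \eqref{eq:goal}.

Next let $\Lambda=\cO_E$.
If $V$ is free, then so are the source and target of $\beta_\cF$, and \eqref{eq:goal} can be checked after tensoring with $E$.
In general, (S3) provides a surjection $\cF'\to\cF$ whose source corresponds to a free module $V'$.
The map $V'_0\to V_0$ is surjective, so \eqref{eq:goal} for $\cF$ follows from the naturality of $\beta$.

Finally, let $\Lambda$ be the residue field of $\cO_E$, and regard $\cF$ as a perverse $\cO_E$-sheaf.
This does not change $V_0$.
By the adjunction between extension and restriction of scalars, it changes neither the $W_G$-module $\Hom(\Spr,\Psi_G\cF)$ nor the map $\beta_\cF$.
So the previous case applies.
\end{proof}

\begin{thebibliography}{AHR}
\bibitem[AH]{AH} P.~N. Achar and A. Henderson, \emph{Geometric Satake, Springer correspondence, and small representations}, Selecta Math. 19 (2013); arXiv:1108.4999.
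\bibitem[AHR]{AHR} P.~N. Achar, A. Henderson and S. Riche, \emph{Geometric Satake, Springer correspondence, and small representations II}, Represent. Theory 19 (2015); arXiv:1205.5089.
\bibitem[B1]{B1} K. Bando, \emph{Geometric Satake equivalence in mixed characteristic and Springer correspondence}, arXiv:2101.11813.
\bibitem[B2]{B2} K. Bando, \emph{Derived Satake category and affine Hecke category in mixed characteristics}, arXiv:2310.16244.
\bibitem[BC]{BC} S. Bartling and R. \c{C}ilo\u{g}lu, \emph{Parahoric motivic Hecke categories in equal and mixed characteristic}, arXiv:2609.05123.
\bibitem[BI]{BI} S. Bartling and K. Ito, \emph{Close fields, affine Springer fibers and fundamental lemmas}, arXiv:2603.18574.
\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem[CX]{CX} R. Cass and Y. Xu, \emph{Geometrization of the Satake transform for mod $p$ Hecke algebras}, Forum Math. Sigma 13 (2025), e26; arXiv:2211.16226.
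\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.
\bibitem[FS]{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[Il]{Il} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).
\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).
\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee}, Ast\'erisque 101--102 (1983).
\bibitem[Xue]{Xue} T. Xue, \emph{Nilpotent orbits in classical Lie algebras over $\mathbf{F}_{2^n}$ and the Springer correspondence}, Represent. Theory 13 (2009).
\bibitem[Yu]{Yu} J. Yu, \emph{The integral geometric Satake equivalence in mixed characteristic}, arXiv:1903.11132.
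\bibitem[YZ]{YZ} Z. Yun and X. Zhu, \emph{Affine Hecke categories in equal and mixed characteristic}, arXiv:2511.10071.
\bibitem[Zh1]{Zhu} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).
\bibitem[Zh2]{Zhu2} X. Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. 24, Amer. Math. Soc., 2017.
\end{thebibliography}
\end{document}
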